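\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage{mathrsfs}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Zag}{\mathscr{L}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Gs}{\mathcal{G}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Mod}[1]{\ (\textup{mod}\ #1)}
\newcommand{\sumstar}{\sideset{}{^*}\sum}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Hybrid subconvexity: a short proof]{A short proof of hybrid subconvexity for Maass form symmetric-square $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
O. Balkanova and D. Frolenkov showed that the second moment of $L(\sym^2u_j,1/2+it)$ over $T<t_j\le T+G$ satisfies the mean Lindel\"of bound when $G\gg\max(t^{2/3}T^{-1/3},T/t)T^{\epsilon}$ and $t\ll T^{6/7-\epsilon}$. We give a short proof, which is valid for all $t\le(2-\delta)T$. It rests on an exact summation formula, derived from the transformation law of theta series, and on an upper bound for one oscillatory integral with an elementary phase.
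\end{abstract}

\keywords{Symmetric square, second moment, subconvexity, theta series}
\subjclass[2020]{Primary: 11F66, 11F72, 11F27}

\maketitle

\section{Introduction}
Consider the Hecke--Maass cusp forms $u_j$ for $SL_2(\Z)$, with spectral parameters $t_j$ and harmonic weights $\alpha_j$. Khan and Young \cite[Theorem 1.1]{KY} obtained the mean Lindel\"of estimate
\begin{equation}\label{mean}
\sum_{T<t_j\le T+G}\alpha_j|L(\sym^2u_j,1/2+it)|^2\ll T^{1+\epsilon}G
\end{equation}
for $1<t\le(2-\delta)T$ and $G\ge T^{1+\epsilon}t^{-2/3}$. They suggested that the last condition might be relaxed to $G\ge T^{1+\epsilon}/t$, possibly at the cost of an extra term. Balkanova and Frolenkov \cite[Theorem 1.3]{BF} achieved this in a restricted range of $t$.

\begin{thm}[Balkanova--Frolenkov]\label{thm:BF}
The estimate \eqref{mean} holds if $t\ll T^{6/7-\epsilon}$ and $G\gg\max(t^{2/3}T^{-1/3},T/t)T^{\epsilon}$.
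\end{thm}

Here it is understood that $G\le T$; for longer intervals see Remark \ref{rem:long}. The purpose of this paper is to give a short proof of Theorem \ref{thm:BF}. The restriction $t\ll T^{6/7-\epsilon}$ plays no role in the argument, so we prove a statement that contains both results above.

\begin{thm}\label{thm:main}
Fix $\epsilon>0$ and $0<\delta<2$. The estimate \eqref{mean} holds whenever
\begin{equation}\label{range}
0<t\le(2-\delta)T,\qquad \max\left(\frac{t^{2/3}}{T^{1/3}},\frac Tt\right)T^{\epsilon}\ll G\le T.
\end{equation}
\end{thm}

Keeping a single term and using $\alpha_j\gg t_j^{-\epsilon}$ (see \cite{Iw}), we obtain a pointwise bound.

\begin{cor}
For $t_j^{2/3}\le t\le(2-\delta)t_j$ we have
\[
L(\sym^2u_j,1/2+it)\ll t_j^{\epsilon}\left(\frac{t_j}{\sqrt t}+(t_jt)^{1/3}\right).
\]
\end{cor}

This beats the convexity bound $t^{1/4}t_j^{1/2+\epsilon}$ once $t\ge t_j^{2/3+\delta}$. For $t\ll t_j^{6/7-\epsilon}$ it is \cite[Corollary 1.4]{BF}.

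Let us compare the methods. The proof in \cite{BF} starts from a reciprocity formula for the twisted first moment. It requires uniform expansions of two hypergeometric functions, proved in two further papers, a Voronoi formula of half-integral weight in three cases, and uniform expansions of Bessel functions. None of these is used here.

We return instead to the plan of Khan and Young: the Kuznetsov formula, Poisson summation in the two variables coming from the $L$-functions, Poisson summation in the modulus $c$, and Heath-Brown's quadratic large sieve. The summation in $c$ is their idea, while the other steps go back to Iwaniec and Michel \cite{IM}. In \cite{KY} this plan is carried out at level $16$, through an explicit evaluation of character sums, an analysis of the resulting Dirichlet series, and repeated use of stationary phase. We replace this work by two short arguments.

The first is arithmetic. We do not evaluate the character sum. We regard it as a sum of theta multipliers of matrices $\gamma\in SL_2(\Z)$ and factor each $\gamma$ into two matrices whose lower left entries are, up to a common divisor, the two dual variables. Poisson summation in $c$ then becomes an exact identity (Proposition \ref{prop:sum}). It has no coprimality conditions, it needs no special treatment of the prime $2$, and it produces the coefficients of the Zagier $L$-series that also appear in \cite{BF}. The formula for the multiplier is classical (cf.\ \cite{Sh}). The factorization was suggested by the expression of $|\theta|^2$ through Eisenstein series in the work of Nelson \cite{Ne}.

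The second is analytic. We do not evaluate any of the oscillatory integrals asymptotically. Together they form one four-dimensional integral, for which an upper bound suffices. As in \cite{ABZ}, integration by parts bounds it by the volume of the set where the gradient of the phase is small. This volume is estimated by the mean value theorem (Lemma \ref{lem:J}).

Section \ref{sec:prelim} lists the standard facts that we use. The summation formula is proved in Section \ref{sec:sum} and applied to the second moment in Section \ref{sec:moment}. Section \ref{sec:int} contains the estimate for the resulting integral, and Section \ref{sec:proof} finishes the proof.

\section{Notation and preliminaries}\label{sec:prelim}
Throughout, $T$ is large and
\[
R=T^{\epsilon_0},
\]
where $0<\epsilon_0\le1/100$ is fixed. A quantity is \emph{negligible} if it is $O(T^{-A})$ for every $A$. Implied constants may depend on $\delta$, $\epsilon$, $\epsilon_0$, on the arbitrarily large exponents $A$, $N$, and on the orders of derivatives. We write $e(x)=e^{2\pi ix}$, and a star restricts a sum to reduced residue classes.

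Fix a smooth function $U\ge0$, supported in $[1,2]$, such that $\sum_XU(x/X)=1$ for $x>0$. Here $X$ runs over the integral powers of $\sqrt2$, which we call dyadic numbers. Put $w(x)=x^{-\epsilon_0}U(x)$. Fix also a smooth function $\omega$, supported in $[-4,4]$ and equal to $1$ on $[-3,3]$.

The forms $u_j$ are orthonormal and have expansions
\[
u_j(x+iy)=\sqrt y\sum_{n\ne0}\rho_j(n)K_{it_j}(2\pi|n|y)e(nx),\qquad t_j>0.
\]
We set $\alpha_j=|\rho_j(1)|^2/\cosh(\pi t_j)$. The Hecke eigenvalues $\lambda_j(n)$ are real, and $L(\sym^2u_j,s)=\zeta(2s)\sum_m\lambda_j(m^2)m^{-s}$. The product of this function with
\[
L_\infty(s)=\pi^{-3s/2}\Gamma(s/2)\Gamma(s/2+it_j)\Gamma(s/2-it_j)
\]
is entire and invariant under $s\mapsto1-s$.

\begin{lem}\label{lem:afe}
For $t_j\le2T$ and $|t|\le2T$ we have
\[
|L(\sym^2u_j,1/2+it)|^2\ll R^4\sum_M\int_{t-\log T}^{t+\log T}\Bigl|\sum_m\frac{\lambda_j(m^2)}{m^{1/2+it'}}w\Bigl(\frac mM\Bigr)\Bigr|^2dt'+T^{-A},
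\]
where $M$ is dyadic and $1/2\le M\le RT\sqrt{1+|t|}$.
\end{lem}
\begin{proof}
Let $s=1/2+it$. The two sums in the approximate functional equation \cite[Theorem 5.3]{IK} are complex conjugates, so $|L(\sym^2u_j,s)|$ is at most
\[
\frac1\pi\sum_M\biggl|\int_{(2)}\frac{L_\infty(s+z)}{L_\infty(s)}\zeta(2s+2z)\sum_m\frac{\lambda_j(m^2)}{m^{s+z}}U\Bigl(\frac mM\Bigr)e^{z^2}\frac{dz}z\biggr|.
\]
For fixed $\Re z>0$, Stirling's formula bounds the quotient by $(T\sqrt{1+|t|})^{\Re z}e^{O(|z|)}$. The terms with $M>RT\sqrt{1+|t|}$ are negligible, as one sees by moving the contour far to the right. In the others we move it to $\Re z=\epsilon_0$, truncate at $|\Im z|=\log T$, and apply Cauchy's inequality.
\end{proof}

Let $h$ be even, holomorphic and rapidly decaying in $|\Im\tau|\le3/4$, and let $\lambda(n,\tau)=\sum_{ab=n}(a/b)^{i\tau}$, which is real for real $\tau$. The Kuznetsov formula \cite[Theorem 16.3]{IK} states that for $m,n\ge1$
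\begin{multline}\label{Kuz}
\sum_j\alpha_j\lambda_j(m)\lambda_j(n)h(t_j)+\frac1\pi\int_\R\frac{\lambda(m,\tau)\lambda(n,\tau)}{|\zeta(1+2i\tau)|^2}h(\tau)\,d\tau\\
=\frac{\delta_{m,n}}{\pi^2}\int_\R\tau\tanh(\pi\tau)h(\tau)\,d\tau+\sum_{c\ge1}\frac{S(m,n;c)}cH\Bigl(\frac{4\pi\sqrt{mn}}c\Bigr),
\end{multline}
where $S(m,n;c)$ is the Kloosterman sum and
\begin{equation}\label{Hdef}
H(x)=\frac{2i}\pi\int_\R J_{2i\tau}(x)\frac{\tau h(\tau)}{\cosh(\pi\tau)}\,d\tau.
\end{equation}
The Mehler--Sonine integral \cite[10.9.8]{HMF} gives the familiar representation
\begin{equation}\label{Hcos}
H(x)=\frac2{\pi^2}\int_\R\cos(x\cosh v)\int_\R\tau\tanh(\pi\tau)h(\tau)e^{-2i\tau v}\,d\tau\,dv.
\end{equation}

For $q\in\Z$ and $c\ge1$ put
\[
N_c(q)=\#\{n\Mod{2c}:n^2\equiv q\Mod{4c}\},\qquad\upsilon_c(q)=\sum_{b\mid c}\mu(c/b)N_b(q).
\]
The Zagier $L$-series is $\Zag_q(s)=\zeta(2s)\sum_c\upsilon_c(q)c^{-s}$. It vanishes for $q\equiv2,3\Mod4$. By \cite[Proposition 3]{Z} we have $\Zag_0(s)=\zeta(2s-1)$ and
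\begin{equation}\label{Zagier}
\Zag_{dl^2}(s)=L(s,\chi_d)\sum_{ab\mid l}\mu(a)\chi_d(a)a^{-s}b^{1-2s},
\end{equation}
where $l\ge1$ and $d$ is a fundamental discriminant or $1$. We use the quadratic large sieve \cite{HB} through its standard consequence (see \cite[(3.2)]{KY})
\begin{equation}\label{HB}
\sum_{|d|\le Q}|L(1/2+i\tau,\chi_d)|^2\ll\bigl(Q+\sqrt{Q(1+|\tau|)}\bigr)\bigl(Q(1+|\tau|)\bigr)^{\epsilon}.
\end{equation}

\begin{lem}\label{lem:B}
Let $R\le t\le2T$ and
\[
B_q(u)=\sum_{c\ge1}\frac{\upsilon_c(q)}{c^{1/2-it}}w\Bigl(\frac cu\Bigr).
\]
For $0<u\le T^3$ and $n\ge0$ we have $(u\partial_u)^nB_0(u)\ll\sqrt u$, and $(u\partial_u)^nB_q(u)\ll\beta_q$ if $q\ne0$. The numbers $\beta_q$ are independent of $u$ and $n$, and for $Q\ge1$ they satisfy
\begin{equation}\label{beta}
\sum_{0<|q|\le Q}\beta_q^2\ll(QT)^{\epsilon_0/4}\bigl(Q+\sqrt{Qt}\bigr).
\end{equation}
\end{lem}
\begin{proof}
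Since $\sum_c\upsilon_c(0)c^{-s}=\zeta(2s-1)/\zeta(2s)$, the function $\upsilon_c(0)$ is supported on squares and bounded by $\sqrt c$. This settles the case $q=0$. If $q\equiv2,3\Mod4$ we take $\beta_q=0$. For $q=dl^2$, Mellin inversion gives
\[
(u\partial_u)^nB_q(u)=\frac1{2\pi i}\int_{(2)}z^n\tilde w(z)u^z\frac{\Zag_q(1/2-it+z)}{\zeta(1-2it+2z)}\,dz,
\]
where $\tilde w$ decays rapidly in vertical strips. Move the contour to $\Re z=0$. In this region the finite sum in \eqref{Zagier} is $O(l^\epsilon)$, and $1/\zeta(s)\ll\log(2+|s|)$ for $\Re s\ge1$. If $d=1$ we cross a pole at $z=1/2+it$, whose residue is $O(l^\epsilon T^{-A})$ because $t\ge R$. Hence we may take
\[
\beta_q=(|q|T)^{\epsilon_0/20}\Bigl(1+\int_\R|L(1/2+i(\tau-t),\chi_d)|\frac{d\tau}{1+\tau^2}\Bigr).
\]
To get \eqref{beta}, apply Cauchy's inequality to the integral, use \eqref{HB} for $|d|\le Q/l^2$, and sum over $l\le\sqrt Q$.
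\end{proof}

All oscillatory integrals will be estimated by the following standard form of integration by parts (cf.\ \cite{ABZ}).

\begin{lem}\label{lem:osc}
Given scales $L_1,\dots,L_n>0$, put $D=(L_1\partial_1,\dots,L_n\partial_n)$. Let $b\in C_c^\infty(\R^n)$, and let $\psi$ be real and smooth near $\supp b$. Suppose that on $\supp b$ we have $D^\alpha b\ll Z$ for all multi-indices $\alpha$, and $D^\alpha\psi\ll1$ for $|\alpha|\ge2$. Then
\[
\int_{\R^n}b\,e^{i\psi}\ll Z\int_{\supp b}(1+|D\psi|)^{-N}.
\]
\end{lem}
\begin{proof}
The operator $(1+|D\psi|^2)^{-1}(1-iD\psi\cdot D)$ fixes $e^{i\psi}$. Its coefficients and all their $D$-derivatives are $O((1+|D\psi|)^{-1})$. Integrate by parts $N$ times.
\end{proof}

\section{A summation formula for $\K(k,\ell;c)$}\label{sec:sum}
The character sum that will arise from the Kuznetsov formula is
\[
\K(k,\ell;c)=\frac1c\sum_{m,n\Mod c}S(m^2,n^2;c)\,e\Bigl(\frac{2mn-km+\ell n}c\Bigr).
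\]
If $ad\equiv1\Mod c$, then $am^2+2mn+dn^2\equiv a(m+dn)^2\Mod c$. Opening the Kloosterman sum, replacing $m$ by $m-dn$ and summing over $n$, we find
\begin{equation}\label{K}
\K(k,\ell;c)=\sum_{\substack{ad\equiv1\Mod c\\c\mid kd+\ell}}\ \sum_{m\Mod c}e\Bigl(\frac{am^2-km}c\Bigr).
\end{equation}

\begin{prop}\label{prop:sum}
For $k,\ell\ge1$ and $F\in C_c^\infty(0,\infty)$ we have
\begin{multline}\label{sumformula}
\sum_{c\ge1}\frac{\K(k,\ell;c)}{\sqrt c}e\Bigl(-\frac{k\ell}{4c}\Bigr)F(c)\\
=\frac{e(-1/8)}{\sqrt{2k\ell}}\sum_{r\mid(k,\ell)}r\sum_{q\in\Z}(-1)^{qr}\upsilon_{k/r}(q)\upsilon_{\ell/r}(q)\int_0^\infty F(c)\,e\Bigl(\frac{qr^2c}{4k\ell}\Bigr)dc.
\end{multline}
\end{prop}

We write $\gamma=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ and $\gamma_i=\left(\begin{smallmatrix}a_i&b_i\\c_i&d_i\end{smallmatrix}\right)$ for elements of $SL_2(\Z)$. For $c>0$, $\sigma\in\{0,1\}$ and $\nu\in\Z$ define
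\[
W_{\sigma\nu}(\gamma)=\frac1{\sqrt{2c}}\sum_{\substack{n\Mod{2c}\\n\equiv\sigma\Mod2}}e\Bigl(\frac{an^2-2n\nu+d\nu^2}{4c}\Bigr),\qquad
\Gs_\sigma(a,c)=\sum_{\substack{n\Mod{2c}\\n\equiv\sigma\Mod2}}e\Bigl(\frac{an^2}{4c}\Bigr).
\]
The substitution $(n,\nu)\mapsto(n+2d,\nu+2)$ changes the numerator in the first sum by $4bc(n+d)$. Thus $W_{\sigma\nu}(\gamma)$ depends only on $\nu$ modulo $2$, and $W(\gamma)$ is a $2\times2$ matrix.

\begin{lem}\label{lem:theta}
If $\gamma=\gamma_1\gamma_2$ and $c,c_1,c_2>0$, then $W(\gamma)=e(-1/8)W(\gamma_1)W(\gamma_2)$.
\end{lem}
\begin{proof}
For $\Im z>0$ let $\vartheta_\sigma(z)=\sum_{n\equiv\sigma\,(2)}e(n^2z/4)$. Write $\gamma z=\frac ac-\frac1{c(cz+d)}$ and apply Poisson summation to each class of $n$ modulo $2c$. With the principal branch of the square root, this gives
\[
\vartheta_\sigma(\gamma z)=e(-1/8)\sqrt{cz+d}\sum_{\nu=0,1}W_{\sigma\nu}(\gamma)\vartheta_\nu(z).
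\]
In the identity $cz+d=(c_1\gamma_2z+d_1)(c_2z+d_2)$ all three numbers lie in the upper half-plane, so the same identity holds for their square roots. The lemma follows since $\vartheta_0$ and $\vartheta_1$ are linearly independent.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:sum}]
Let $\Gamma_\infty$ be the group generated by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$. By \eqref{K}, the left-hand side of \eqref{sumformula} equals
\begin{equation}\label{cosets}
\sqrt2\sum_\gamma e\Bigl(-\frac{k(kd+\ell)}{4c}\Bigr)W_{0k}(\gamma)F(c),
\end{equation}
where $\gamma$ runs over the double cosets in $\Gamma_\infty\backslash SL_2(\Z)/\Gamma_\infty$ with $c>0$ and $c\mid kd+\ell$.

We look for factorizations $\gamma=\gamma_1\gamma_2$ with
\[
c_1=\ell/r,\qquad c_2=k/r,\qquad r\mid(k,\ell).
\]
The lower left entry of $\gamma\gamma_2^{-1}$ is $cd_2-dc_2$, so these conditions amount to
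\begin{equation}\label{row}
rc_2=k,\qquad rd_2=(kd+\ell)/c.
\end{equation}
Hence a factorization exists exactly when $c\mid kd+\ell$. Since $(c_2,d_2)=1$, the equations \eqref{row} determine $r$, $c_2$ and $d_2$. The factorization is therefore unique up to $(\gamma_1,\gamma_2)\mapsto(\gamma_1\gamma_0^{-1},\gamma_0\gamma_2)$ with $\gamma_0\in\Gamma_\infty$, and it becomes unique if $d_1$ is required to lie in a fixed reduced residue system modulo $c_1$. As $\gamma$ moves in its double coset, $\gamma_1$ runs over all matrices with a given bottom row and $\gamma_2$ over all matrices with a given first column. So the double cosets in \eqref{cosets} correspond bijectively to the triples $(r,d_1,a_2)$, where $a_2$ is any integer coprime to $c_2$ for which
\[
c=c_1a_2+c_2d_1>0.
\]
We may drop the last condition by extending $F$ by zero.

From the definition of $W$ we have
\[
W_{0\sigma}(\gamma_1)=\frac{\Gs_\sigma(d_1,c_1)}{\sqrt{2c_1}},\qquad
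W_{\sigma k}(\gamma_2)=(-1)^{\sigma r}e\Bigl(\frac{d_2k^2}{4c_2}\Bigr)\frac{\Gs_\sigma(a_2,c_2)}{\sqrt{2c_2}}.
\]
For the first formula put $n=-2d_1m$ with $m$ modulo $c_1$; the numerator becomes $d_1(2m+\sigma)^2$ modulo $4c_1$. For the second use $k=rc_2$. By \eqref{row}, the exponential here cancels the one in \eqref{cosets}. So Lemma \ref{lem:theta} turns \eqref{cosets} into
\begin{equation}\label{factored}
\sum_{r\mid(k,\ell)}\frac{e(-1/8)}{\sqrt{2c_1c_2}}\sum_{\sigma=0,1}(-1)^{\sigma r}\sum_{d_1,a_2}\Gs_\sigma(d_1,c_1)\Gs_\sigma(a_2,c_2)F(c_1a_2+c_2d_1).
\end{equation}

Replace $a_2$ by $a_2+jc_2$, where $a_2$ now runs modulo $c_2$ and $j\in\Z$. This multiplies $\Gs_\sigma(a_2,c_2)$ by $e(\sigma j/4)$, and Poisson summation gives
\begin{multline*}
\sum_{j\in\Z}e\Bigl(\frac{\sigma j}4\Bigr)F(c_1a_2+c_2d_1+jc_1c_2)\\
=\frac1{c_1c_2}\sum_{q\equiv\sigma\Mod4}e\Bigl(-\frac{qd_1}{4c_1}-\frac{qa_2}{4c_2}\Bigr)\int_0^\infty F(c)\,e\Bigl(\frac{qc}{4c_1c_2}\Bigr)dc.
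\end{multline*}
The sums over $d_1$ and $a_2$ have separated. For $q\equiv\sigma\Mod4$ and any $c\ge1$, the formula for Ramanujan sums shows that
\[
\sumstar_{a\Mod c}\Gs_\sigma(a,c)e\Bigl(-\frac{qa}{4c}\Bigr)
=\sum_{b\mid c}b\,\mu(c/b)\sum_{\substack{n\Mod{2c}\\n^2\equiv q\Mod{4b}}}1=c\,\upsilon_c(q).
\]
Inserting this into \eqref{factored} with $c=c_1$ and $c=c_2$, we arrive at \eqref{sumformula}.
\end{proof}

\section{The second moment and the coefficients of Zagier $L$-series}\label{sec:moment}
In view of Lemma \ref{lem:afe}, our task is to estimate
\[
\mathcal M=\sum_{T<t_j\le T+G}\alpha_j\Bigl|\sum_m\lambda_j(m^2)f(m)\Bigr|^2,\qquad f(m)=\frac{w(m/M)}{m^{1/2+it}}.
\]
In this section and the next we assume that
\begin{equation}\label{assume}
R\ll G\ll T/R,\qquad RT/G\ll t\le(2-\delta)T,\qquad1/2\le M\ll RT\sqrt t.
\end{equation}
In particular, $t\gg R^2$.

\subsection{Applying the Kuznetsov formula}
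Fix an even entire function $\varphi$ such that $\varphi\ge0$ on $\R$, $\varphi\ge1$ on $[-1,1]$, and $\int_\R\varphi(s)e^{-2isu}ds$ is a smooth function of $u$ supported in $[-1,1]$. For instance, take a multiple of the square of the Fourier transform of a narrow even bump function. The function
\[
h(\tau)=\frac{\tau\coth(\pi\tau)}T\left(\varphi\Bigl(\frac{\tau-T}G\Bigr)+\varphi\Bigl(\frac{\tau+T}G\Bigr)\right)
\]
is admissible in \eqref{Kuz}, nonnegative on $\R$, and at least $1$ on $[T,T+G]$. Since $\sum_m|f(m)|^2\ll1$, positivity gives
\begin{equation}\label{afterKuz}
\mathcal M\le O(TG)+\sum_{c,m,n}f(m)\overline{f(n)}\frac{S(m^2,n^2;c)}cH\Bigl(\frac{4\pi mn}c\Bigr).
\end{equation}
Put
\[
g(u)=\frac4{\pi^2}\int_\R\Bigl(1+\frac{Gs}T\Bigr)^2\varphi(s)e^{-2isu}\,ds.
\]
This function is supported in $[-1,1]$, has bounded derivatives, and satisfies $g(-u)=\overline{g(u)}$. The two terms of $h$ contribute equally to \eqref{Hcos}, and therefore
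\begin{equation}\label{Hg}
H(x)=TG\,\Re\int_\R g(Gv)e^{i(x\cosh v-2Tv)}\,dv.
\end{equation}

For $X>TG/2$ define
\[
V=\frac TX+\sqrt{\frac RX},\qquad Y=XV^2.
\]
It follows from \eqref{assume} that
\begin{equation}\label{VY}
V\ll1,\qquad G\ll\sqrt X,\qquad\max(R,T^2/X)\le Y\ll T/G\ll t/R.
\end{equation}

\begin{lem}\label{lem:H}
For $x\le TG$ we have $H(x)\ll x^{5/4}T^{-A}$. For $X>TG/2$ we have $U(x/X)H(x)=TG\,\Re(e^{ix}\Phi(x))+O(T^{-A})$, where
\[
\Phi(x)=U\Bigl(\frac xX\Bigr)\int_\R g(Gv)\,\omega\Bigl(\frac vV\Bigr)e^{ix(\cosh v-1)-2iTv}\,dv.
\]
\end{lem}
\begin{proof}
If $x\le TG$, then $|x\sinh v-2T|\ge T/2$ for $|v|\le1/G$. Lemma \ref{lem:osc} with the scale $(TG)^{-1/2}$ shows that \eqref{Hg} is $O(TG(T/G)^{-N})$, which is negligible. On the other hand, move the contour in \eqref{Hdef} to $\Im\tau=-3/4$. There Poisson's integral \cite[10.9.4]{HMF} gives $J_{2i\tau}(x)\ll x^{3/2}e^{\pi|\tau|}$, whence $H(x)\ll T^2x^{3/2}$. A weighted geometric mean of the two bounds proves the first claim.

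If $X\le x\le2X$ and $|v|\ge3V$, then $|x\sinh v-2T|\ge XV=\sqrt{XY}$. By Lemma \ref{lem:osc} with the scale $X^{-1/2}$, the part of \eqref{Hg} with the weight $1-\omega(v/V)$ is $O(TGY^{-N})$. This proves the second claim.
\end{proof}

Insert the partition $\sum_XU(x/X)$, with $x=4\pi mn/c$, into \eqref{afterKuz}. The terms with $X\le TG/2$ are negligible by Lemma \ref{lem:H} and the trivial bound $|S(m^2,n^2;c)|\le c$. Since the Kloosterman sum is real and symmetric in $m$ and $n$, we obtain
\begin{equation}\label{MtoSigma}
\mathcal M\ll TG\Bigl(1+\sum_{TG/2<X\ll M^2}|\Sigma(X)|\Bigr),
\end{equation}
where $X$ is dyadic and
\[
\Sigma(X)=\sum_{c,m,n}f(m)\overline{f(n)}\frac{S(m^2,n^2;c)}c\,e\Bigl(\frac{2mn}c\Bigr)\Phi\Bigl(\frac{4\pi mn}c\Bigr).
\]
Only $c\asymp M^2/X$ contribute to this sum.

\subsection{Applying the summation formula}
Put $\omega_1(\xi)=\omega(8(\xi-1))$. This function is supported in $[1/2,3/2]$.

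\begin{prop}\label{prop:dual}
We have
\[
\Sigma(X)=\frac{e(-1/8)}{\sqrt{8\pi}}\sum_{1\le r\ll tM/X}\ \sum_{q\in\Z}(-1)^{qr}\J(q,r)+O(T^{-A}),
\]
where $\J(q,r)=\int b\,e^{i\psi}\,d\xi\,d\eta\,dy\,dv$ and, with $\kappa=\pi^2qr^2/(2t^2)$,
\begin{align*}
b&=B_q\Bigl(\frac{2tM}{ry\eta}\Bigr)\overline{B_q\Bigl(\frac{2tM}{ry\xi}\Bigr)}\,
\frac{\omega_1(\xi)\omega_1(\eta)}{\sqrt{y\xi\eta}}\,U\Bigl(\frac{y\xi\eta}X\Bigr)g(Gv)\,\omega\Bigl(\frac vV\Bigr),\\
\psi&=t(\xi-\log\xi)-t(\eta-\log\eta)+y\xi\eta(\cosh v-1)+\frac{t^2}{2y}-2Tv+\kappa y.
\end{align*}
\end{prop}
\begin{proof}
Poisson summation in $m$ and $n$ modulo $c$ gives
\[
\Sigma(X)=\sum_{k,\ell\in\Z}\sum_c\frac{\K(k,\ell;c)}{c^2}\iint f(m)\overline{f(n)}\,\Phi\Bigl(\frac{4\pi mn}c\Bigr)e\Bigl(\frac{km-\ell n}c\Bigr)dm\,dn.
\]
Set $\xi=2\pi km/(ct)$ and $\eta=2\pi\ell n/(ct)$. We first show that the weight $\omega_1(\xi)\omega_1(\eta)$ can be inserted into the integral. Open $\Phi$ and fix $v$. The phase in $m,n$ is
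\[
\psi_0=t\log(n/m)+t(\xi-\eta)+P,\qquad P=\frac{4\pi mn}c(\cosh v-1)\ll Y\ll t/R,
\]
so that $m\partial_m\psi_0=t(\xi-1)+P$ and $n\partial_n\psi_0=t(1-\eta)+P$. Lemma \ref{lem:osc} applies with both scales equal to $M/\sqrt t$. On the support of $1-\omega_1(\xi)\omega_1(\eta)$ we have $|D\psi_0|\gg\sqrt t\,(1+|\xi|+|\eta|)$. Hence the part with this weight is negligible, even after summation over $k$, $\ell$ and $c$.

Let $I(k,\ell;c)$ be the integral with the weight $\omega_1(\xi)\omega_1(\eta)$. It vanishes unless $k$ and $\ell$ are positive and of size $tM/X$. Apply Proposition \ref{prop:sum} with $F(c)=c^{-3/2}e(k\ell/(4c))I(k,\ell;c)$, and substitute
\[
c=\frac{\pi k\ell y}{t^2},\qquad m=\frac{\ell y\xi}{2t},\qquad n=\frac{ky\eta}{2t}.
\]
Then $4\pi mn/c=y\xi\eta$, $n/m=k\eta/(\ell\xi)$, and
\[
e\Bigl(\frac{k\ell}{4c}+\frac{qr^2c}{4k\ell}\Bigr)=\exp\Bigl(\frac{it^2}{2y}+i\kappa y\Bigr),\qquad
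\frac{dm\,dn\,dc}{c^{3/2}\sqrt{mn}}=\frac{d\xi\,d\eta\,dy}{2\sqrt{\pi y\xi\eta}}.
\]
The variables $k$ and $\ell$ now occur only in the factor
\[
\frac r{\sqrt{k\ell}}\Bigl(\frac k\ell\Bigr)^{it}\upsilon_{k/r}(q)\upsilon_{\ell/r}(q)\,w\Bigl(\frac{ky\eta}{2tM}\Bigr)w\Bigl(\frac{\ell y\xi}{2tM}\Bigr).
\]
Its sum over the multiples $k,\ell$ of $r$ is the product of the first two factors of $b$.
\end{proof}

\section{The integral transform}\label{sec:int}
Put $Q=Ct^2V^2$, where $C$ is a sufficiently large constant. Let $Z=\beta_q^2$ if $q\ne0$, and $Z=tM/(rX)$ if $q=0$.

\begin{lem}\label{lem:J}
For all $q$ and $r$ we have
\begin{equation}\label{Jbound}
\J(q,r)\ll\frac{R^8Z}{t\sqrt Y}.
\end{equation}
If $|q|r^2>Q$, then $\J(q,r)\ll ZT^{-A}(|q|r^2)^{-3}$.
\end{lem}
\begin{proof}
On $\supp b$ we have $\xi,\eta\in[1/2,3/2]$, $y\asymp X$ and $|v|\le\min(4V,1/G)$. We apply Lemma \ref{lem:osc} in the variables $\xi,\eta,y,v$ with the scales
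\begin{equation}\label{scales}
\frac1{\sqrt t},\qquad\frac1{\sqrt t},\qquad\frac X{\sqrt Y},\qquad\frac V{\sqrt Y}=\frac1{\sqrt X}.
\end{equation}
Lemma \ref{lem:B} and \eqref{VY} give $D^\alpha b\ll ZX^{-1/2}$. As functions of $\xi$, $\eta$, $y/X$ and $v/V$, the terms $P=y\xi\eta(\cosh v-1)$ and $t^2/(2y)$ are $O(Y)$ together with all their derivatives. The first two terms of $\psi$ depend only on $\xi,\eta$ and have derivatives $O(t)$, and the last two are linear. Since $1\le Y\ll t$, it follows that $D^\alpha\psi\ll1$ for $|\alpha|\ge2$. Thus
\begin{equation}\label{Jvol}
\J(q,r)\ll\frac Z{\sqrt X}\int_{\supp b}(1+|D\psi|)^{-N}.
\end{equation}

We have $\partial_y\psi=\kappa+O(V^2)$. If $|q|r^2>Q$, this gives $|D\psi|\gg\sqrt Y\,|q|r^2/Q$, and the last assertion of the lemma follows.

Let $\Omega$ be the subset of $\supp b$ on which $|D\psi|\le R$. We shall show that $\Omega$ lies in a box whose sides are $O(R^2)$ times the scales \eqref{scales}. Then $\vol\Omega\ll R^8XV/(tY)$, and \eqref{Jvol} implies \eqref{Jbound}.

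Write $p=\xi\eta$ and $\rho=R/\sqrt Y$. On $\Omega$ we have
\begin{gather}
t(\xi-1)+P\ll R\sqrt t,\qquad t(1-\eta)+P\ll R\sqrt t,\label{e1}\\
yp\sinh v-2T\ll R\sqrt X,\label{e2}\\
p(\cosh v-1)-\frac{t^2}{2y^2}+\kappa\ll\rho V^2.\label{e3}
\end{gather}
Take two points of $\Omega$, mark the second by primes, and put
\[
\Delta_1=|\xi-\xi'|+|\eta-\eta'|,\qquad\Delta_2=\frac{|y-y'|}X+\frac{|v-v'|}V.
\]
We have $P-P'\ll Y(\Delta_1+\Delta_2)$. Since $Y/t\ll1/R$, subtracting the relations \eqref{e1} at the two points gives
\begin{equation}\label{D1}
\Delta_1\ll\frac R{\sqrt t}+\frac Yt\Delta_2.
\end{equation}
We claim that also
\begin{equation}\label{D2}
\Delta_2\ll\frac{R^2}{\sqrt Y}+\Delta_1.
\end{equation}
This is trivial if $Y\le R^4$, because $\Delta_2\ll1$. Suppose that $Y>R^4$. Then $\rho<1/R$, $Y\asymp T^2/X$ and $V\asymp T/X$. Now \eqref{e1} gives $p=1+O(1/R)$, and \eqref{e2} reads
\begin{equation}\label{e2b}
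yp\sinh v=2T(1+O(\rho)).
\end{equation}
In particular, $v$ is positive and $v\asymp V$. Using \eqref{e2b} to eliminate $y$ from \eqref{e3}, we get
\[
E(p,v):=p(\cosh v-1)-\frac{t^2p^2\sinh^2v}{8T^2}=-\kappa+O(\rho V^2).
\]
On the segment joining $(p,v)$ to $(p',v')$ we have $\partial_pE\ll V^2$ and
\[
\partial_vE=p\sinh v\Bigl(1-\frac{t^2}{4T^2}\,p\cosh v\Bigr)\gg V,
\]
since $p\cosh v=1+O(1/R)$ and $t\le(2-\delta)T$. The mean value theorem yields $|v-v'|/V\ll\rho+\Delta_1$. By \eqref{e2b} the same bound holds for $|y-y'|/X$, and \eqref{D2} is proved.

Substituting \eqref{D1} into \eqref{D2} and using $Y/t\ll1/R$ once more, we find $\Delta_2\ll R^2/\sqrt Y$. Then \eqref{D1} gives $\Delta_1\ll R^2/\sqrt t$, as required.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}
Assume first that \eqref{assume} holds, and insert Lemma \ref{lem:J} into Proposition \ref{prop:dual}. By \eqref{beta}, the terms with $|q|r^2>Q$ are negligible. To the terms with $0<|q|\le Q/r^2$ we apply \eqref{Jbound} and \eqref{beta}, noting that $Q\ll T^2$. Adding the terms with $q=0$ and summing over $r$, we obtain
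\[
\Sigma(X)\ll\frac{R^9}{t\sqrt Y}\Bigl(Q+\sqrt{Qt}+\frac{tM}X\Bigr)
\ll R^9\Bigl(\frac{tV}{\sqrt X}+\sqrt{\frac tX}+\frac M{T\sqrt X}\Bigr),
\]
because $\sqrt Y=V\sqrt X\ge T/\sqrt X$. Here $tV/\sqrt X=tTX^{-3/2}+t\sqrt R/X$. Since $X\gg TG$, $t\ll T$ and $M\ll RT\sqrt t$, it follows from \eqref{MtoSigma} that
\begin{equation}\label{final}
\mathcal M\ll R^{11}TG\Bigl(1+\frac t{T^{1/2}G^{3/2}}\Bigr).
\end{equation}

Now let $t$, $T$, $G$ satisfy \eqref{range}. We may suppose that $\epsilon\le1$. Choose $\epsilon_0=\epsilon/100$ and put
\[
G_0=R\max\Bigl(\frac{t^{2/3}}{T^{1/3}},\frac Tt\Bigr).
\]
Then $R\ll G_0\ll G/R\le T/R$ and $t\gg T^\epsilon$. Apply Lemma \ref{lem:afe}, and cover $(T,T+G]$ by $O(G/G_0)$ intervals $(T',T'+G_0]$ with $T\le T'\le2T$. For $|t'-t|\le\log T$, the conditions \eqref{assume} hold with $(T',G_0,t',\delta/2)$ in place of $(T,G,t,\delta)$. Since $G_0^{3/2}\ge tT^{-1/2}$, the estimate \eqref{final} bounds each of the resulting sums by $O(R^{11}TG_0)$. Hence the left-hand side of \eqref{mean} is $O(R^{16}TG)$, and the theorem is proved. \qed

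\begin{rem}\label{rem:long}
For $G>T$ the interval contains about $G^2$ forms, so the mean Lindel\"of bound is $G^{2+\epsilon}$. This also holds for $0<t\le(2-\delta)T$. Indeed, it suffices to treat intervals $(T',2T']$ with $T'\ge T$. If $t\ge(T')^{\epsilon}$, Theorem \ref{thm:main} applies. Otherwise the bound $(T')^{2+O(\epsilon)}$ follows at once from Lemma \ref{lem:afe} and the spectral large sieve \cite[Theorem 2]{DI},
\[
\sum_{t_j\le2T'}\alpha_j\Bigl|\sum_{n\le x}a_n\lambda_j(n)\Bigr|^2\ll\bigl((T')^2+x^{1+\epsilon}\bigr)\sum_{n\le x}|a_n|^2,
\]
applied with $x=4M^2$.
\end{rem}

\end{document}
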